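\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title{Normality of Binary Graph Models by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sullivant proved that the graphs whose binary marginal semigroup is normal
are exactly those with no $K_4$ minor. We give a short, self-contained proof,
based on a rounding lemma for three sets. It needs neither a description of
the facets of the marginal cone nor a computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ binary attributes are recorded for each member of a
population, and that only some of the $2\times 2$ cross-tabulations are
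released. A list of such tables can come from actual data only if its entries
are integers and some nonnegative real $2\times\cdots\times 2$ table has them
as its margins. It is useful to know when these two conditions are also
sufficient.

To be precise, let $G$ be a simple graph on $[n]=\{1,\ldots,n\}$. Let $\pi_G$
be the linear map that sends a $2\times\cdots\times 2$ table to its total, its
one-way margins, and its two-way margins along the edges of $G$. This map
defines the \emph{binary graph model} of $G$ \cite{DS}. The images under
$\pi_G$ of the nonnegative real tables form the \emph{marginal cone}
$\mathcal{C}_G$, and the images of the nonnegative integer tables form the
\emph{marginal semigroup} $\mathcal{S}_G$. An integer point of
$\mathcal{C}_G$ outside $\mathcal{S}_G$ is a \emph{hole}, and $\mathcal{S}_G$
is \emph{normal} if there are no holes. We give a new proof of the following
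classification.

\begin{thm}[Sullivant \cite{Sul}]\label{thm:main}
The semigroup $\mathcal{S}_G$ is normal if and only if $G$ has no $K_4$ minor.
\end{thm}

The proof in \cite{Sul} settles $K_3$ and $K_4$ by computer, shows that
normality survives gluing along vertices and edges, and then deletes edges one
at a time from a chordal completion of $G$. The deletion step is the crux, and
it depends on the description of $\mathcal{C}_G$ by cycle inequalities, due to
Barahona and Mahjoub \cite{BM}. Ohsugi \cite{Ohs} obtained a second proof from
results on cut polytopes. It also proceeds by gluing and edge deletion, and it
also depends on \cite{BM}.

Our approach is to prove a stronger statement that is better suited to
induction. If $G$ has no $K_4$ minor, then a nonnegative real table with
integer one-way margins can be replaced by a nonnegative integer table with
the same one-way margins, in such a way that the entries of the two-way
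margins along $G$ change by less than $1$. Entries that were integers
therefore do not change at all, and normality follows. Since the two-way
margins may now be fractional, the induction is free to add an edge to the
graph without altering the real table. Finding an integer margin for such an
extra edge is the task for which the earlier proofs needed the facets of the
cone.

The rounding statement is in the spirit of controlled rounding of two-way
tables \cite{CE}. It exploits the fact that the $2\times2$ tables with given
margins lie on a line, which Kr\'al', Norine and Pangr\'ac \cite{KNP} used in
their inductive study of Markov bases for the same graphs. The hole that we
use for the converse is not new: for $K_4$ it is the one found in \cite{Sul},
and it is verified by hand in \cite{BS}.

We prove Theorem \ref{thm:main} in Section 2, without relying on any outside
result. In Section 3 we show that the rounding bound is sharp and discuss
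possible extensions.

\section{The Proof}

We first translate the problem into the language of sets. We then prove the
rounding lemma and a classical fact about graphs, and combine the two by
induction.

Let $\Omega=\{0,1\}^n$. We regard a nonnegative real table as a measure $\mu$
on $\Omega$, as is customary in the study of correlation cones \cite{DL}. Put
$A_v=\{\omega\in\Omega:\omega_v=1\}$ and
\begin{equation}\label{eq:real}
p^\emptyset=\mu(\Omega),\qquad p^v=\mu(A_v),\qquad p^{uv}=\mu(A_u\cap A_v),
\end{equation}
where $v$ ranges over the vertices and $uv$ over the edges of $G$. These
numbers are entries of $\pi_G(\mu)$, and by inclusion--exclusion the other
entries are fixed integer linear combinations of them. So we may identify
$\pi_G(\mu)$ with the vector $p$. (The unit masses at the indicator vectors of
the empty set, the vertices and the edges have images that form a
unitriangular matrix. Thus $\mathcal{S}_G$ generates the full integer lattice
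in these coordinates, and our definition of normality is the usual one for
affine semigroups.)

A nonnegative integer table with total $N$ is the tally of a list of $N$
binary strings. Such a list is specified by the sets $B_v\subseteq[N]$ that
record which strings have a $1$ in position $v$. Hence an integer vector $p$
with $p^\emptyset=N\geq0$ lies in $\mathcal{S}_G$ exactly when there are sets
$B_v\subseteq [N]$ with
\begin{equation}\label{eq:int}
\#B_v=p^v,\qquad \#(B_u\cap B_v)=p^{uv}
\end{equation}
for all vertices $v$ and edges $uv$.

We will choose the sets $B_v$ one at a time, using the next lemma. Write
$a\approx b$ to mean $|a-b|<1$.

\begin{lemma}\label{lem:three}
Suppose that $\mu(\Omega)=N$ is an integer and that $X,Y,Z\subseteq\Omega$
have integer measure. Let $X',Y'\subseteq[N]$ satisfy
$$\#X'=\mu(X),\qquad \#Y'=\mu(Y),\qquad \#(X'\cap Y')\approx\mu(X\cap Y).$$
Then there is a set $Z'\subseteq[N]$ with $\#Z'=\mu(Z)$ and
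$$\#(X'\cap Z')\approx\mu(X\cap Z),\qquad \#(Y'\cap Z')\approx\mu(Y\cap Z).$$
\end{lemma}

\begin{proof}
Partition $\Omega$ into the four cells
$$Q_{11}=X\cap Y,\quad Q_{10}=X\setminus Y,\quad Q_{01}=Y\setminus X,\quad
Q_{00}=\Omega\setminus(X\cup Y),$$
and use $X',Y'$ to partition $[N]$ into cells $Q'_{ij}$ in the same way. The
$2\times2$ matrices $(\#Q'_{ij})$ and $(\mu(Q_{ij}))$ have the same row and
column sums, so
$$\#Q'_{ij}=\mu(Q_{ij})+(-1)^{i+j}\varepsilon$$
for some $\varepsilon$, and $|\varepsilon|<1$ by hypothesis. Thus the first
matrix arises from the second by taking ceilings on one diagonal and floors on
the other. (If $\varepsilon=0$, fix either choice of diagonals.)

Round each $\mu(Z\cap Q_{ij})$ in the same direction as $\mu(Q_{ij})$, and
call the result $z_{ij}$. Floor and ceiling are monotone, so
$0\leq z_{ij}\leq\#Q'_{ij}$. We can therefore form a set $W\subseteq[N]$ by
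choosing $z_{ij}$ points from each $Q'_{ij}$.

Consider the matrix of errors $z_{ij}-\mu(Z\cap Q_{ij})$. Each row and each
column has one entry in $[0,1)$ and the other in $(-1,0]$, so all row and
column sums lie in $(-1,1)$. The sums of row $i=1$ and of column $j=1$ are
$$\alpha=\#(X'\cap W)-\mu(X\cap Z),\qquad \beta=\#(Y'\cap W)-\mu(Y\cap Z).$$
The sum of all four errors is the integer $\delta=\#W-\mu(Z)$, which must be
$0$ or $\pm1$. If $\delta=0$, take $Z'=W$.

If $\delta=1$, the two row sums are less than $1$ and add up to $1$, so both
are positive. The same holds for the columns, and so $\alpha,\beta\in(0,1)$.
Since $\#W=\mu(Z)+1>0$, we may form $Z'$ by removing an arbitrary point from
$W$. This lowers each of $\alpha,\beta$ by $0$ or $1$, which leaves them in
$(-1,1)$.

If $\delta=-1$, then in the same way $\alpha,\beta\in(-1,0)$. Since
$\#W=\mu(Z)-1<N$, we may form $Z'$ by adding an arbitrary point of
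$[N]\setminus W$. This raises each of $\alpha,\beta$ by $0$ or $1$, which
again leaves them in $(-1,1)$.
\end{proof}

Lemma \ref{lem:three} can accommodate a new vertex with at most two neighbors,
and a classical theorem of Dirac \cite{Dir} supplies such a vertex. For
completeness we include a proof, which uses the standard device of rotating a
longest path \cite{Pos}. Recall that a graph has a $K_4$ minor if and only if
it has four disjoint, nonempty, connected sets of vertices, every two of which
are joined by an edge. These are called \emph{branch sets}.

\begin{lemma}\label{lem:dirac}
A nonempty simple graph in which every vertex has degree at least $3$ has a
$K_4$ minor.
\end{lemma}

\begin{proof}
If $v_0v_1\cdots v_k$ is a longest path, then it contains all neighbors of
$v_0$. Let $v_j$ be the last of them, and choose the longest path so that $j$
is as small as possible. Since $v_0$ has degree at least $3$, it has a
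neighbor $v_i$ with $1<i<j$. Then $v_{i-1}\cdots v_0v_i\cdots v_k$ is another
longest path, in which $v_i,\ldots,v_k$ keep their positions. By the
minimality of $j$, the vertex $v_{i-1}$ has a neighbor $v_l$ with $l\geq j$.
Hence
$$\{v_0\},\qquad\{v_1,\ldots,v_{i-1}\},\qquad\{v_i\},\qquad
\{v_{i+1},\ldots,v_k\}$$
are the branch sets of a $K_4$ minor.
\end{proof}

Together, the two lemmas give the rounding statement from the introduction.

\begin{prop}\label{prop:round}
Suppose that $\mu(\Omega)=N$ and all the $\mu(A_v)$ are integers. Let $H$ be a
simple graph on a subset of $[n]$, with no $K_4$ minor. Then there are sets
$B_v\subseteq[N]$ such that
$$\#B_v=\mu(A_v),\qquad \#(B_u\cap B_v)\approx\mu(A_u\cap A_v)$$
for all vertices $v$ and edges $uv$ of $H$.
\end{prop}

\begin{proof}
We keep $\mu$ fixed and use induction on the number of vertices of $H$. If
there are none, there is nothing to prove. Otherwise $H$ has a vertex $w$ of
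degree at most $2$, by Lemma \ref{lem:dirac}.

Suppose that $w$ has two neighbors $u$ and $v$. Delete $w$, and add the edge
$uv$ if it is absent. This amounts to contracting $uw$, so the new graph has
no $K_4$ minor. By induction we obtain sets for all vertices other than $w$,
and they satisfy the required condition on $uv$ and on every edge of $H-w$.
Now apply Lemma \ref{lem:three} with
$$(X,Y,Z)=(A_u,A_v,A_w),\qquad (X',Y')=(B_u,B_v),$$
and put $B_w=Z'$.

If $w$ has fewer than two neighbors, apply the induction hypothesis to $H-w$
and use Lemma \ref{lem:three} in the same way, with empty sets in place of the
sets of each missing neighbor. The lemma applies because $X\cap Y$ and
$X'\cap Y'$ are then both empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $G$ has a $K_4$ minor, with branch sets $V_1,\ldots,V_4$.
Let $\mu$ give mass $1/4$ to each of the $16$ strings that are constant on
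each $V_a$ and zero elsewhere, and let $p=\pi_G(\mu)$. Then $p^\emptyset=4$,
and $p^v=2$ for $v$ in a branch set. Also $p^{uv}=2$ for an edge inside a
branch set, and $p^{uv}=1$ for an edge between two branch sets. All other
coordinates vanish, so $p$ is an integer point of $\mathcal{C}_G$.

Assume that sets $B_v\subseteq[4]$ satisfy \eqref{eq:int}. Adjacent vertices
of $V_a$ receive the same two-element set, and so all vertices of $V_a$ do, by
connectivity. The four branch sets thus give four two-element subsets of
$[4]$, any two of which share exactly one point. But the two-element subsets
of $[4]$ fall into three complementary pairs, so two of our four sets are
equal or disjoint. This contradiction shows that $p$ is a hole.

Conversely, suppose that $G$ has no $K_4$ minor, and let $p=\pi_G(\mu)$ be an
integer point of $\mathcal{C}_G$. By \eqref{eq:real} and Proposition
\ref{prop:round}, there are sets $B_v\subseteq[p^\emptyset]$ with $\#B_v=p^v$
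for all vertices and $\#(B_u\cap B_v)\approx p^{uv}$ for all edges. Two
integers that differ by less than $1$ are equal. Hence \eqref{eq:int} holds,
and $p\in\mathcal{S}_G$.
\end{proof}

\section{Further Directions}

Our argument shows that a binary graph model is normal exactly when it has the
apparently stronger rounding property of Proposition \ref{prop:round}. The
error bound $1$ in that proposition cannot be replaced by a smaller constant,
even for cycles.

\begin{ex}
Let $G$ be a cycle of odd length $n$. For each edge $e$, put mass $1/n$ on
each of the two proper $\{0,1\}$-colorings of the path $G-e$. Then
$p^\emptyset=2$, every $p^v$ equals $1$, and every $p^{uv}$ equals $1/n$.
Since $G$ is not bipartite, any choice of singletons $B_v\subseteq[2]$ has
$B_u=B_v$ on some edge, and the error on that edge is $1-1/n$. In particular,
it is not always possible to round every margin to the nearest integer. \qed
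\end{ex}

The rounding property also makes sense for binary hierarchical models, in
which the released margins are indexed by the faces of a simplicial complex.
It again implies normality, which is studied in this generality in \cite{BS}.

\begin{ques}
Let $\Delta$ be a simplicial complex whose binary marginal semigroup is
normal. Let $\mu$ be a nonnegative real table whose margins on the nonmaximal
faces of $\Delta$ are integral. Must there be a nonnegative integer table
whose margins on all faces of $\Delta$ differ from those of $\mu$ by less than
$1$ in every entry?
\end{ques}

Finally, Theorem \ref{thm:main} is a case of the conjecture of Sturmfels and
Sullivant \cite{SS} that the graphs with normal cut polytopes are those with
no $K_5$ minor. It is the case in which some vertex is adjacent to all the
others; see \cite{Ohs}. One should not expect an equally elementary proof of
the full conjecture, which Lee \cite{Lee} has recently shown to be equivalent
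to Seymour's edge-coloring conjecture for planar multigraphs, a strengthening
of the four color theorem.

\end{document}
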